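\documentclass[12pt, reqno, a4paper]{amsart}
\usepackage{amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem*{corollary}{Corollary}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}
\theoremstyle{definition}
\newtheorem{example}{Example}

\DeclareMathOperator{\Id}{Id}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\Spec}{Spec}
\newcommand{\C}{\mathbb C}
\newcommand{\fa}{\mathfrak a}
\newcommand{\fg}{\mathfrak g}
\newcommand{\cL}{\mathcal L}
\newcommand{\cR}{\mathcal R}
\newcommand{\cH}{\mathcal H}
\newcommand{\cP}{\mathcal P}
\newcommand{\cI}{\mathcal I}
\newcommand{\cF}{\mathcal F}
\newcommand{\cT}{\mathcal T}

\begin{document}

\title[Codimensions of affine Kac--Moody algebras]{Gradings, group actions, and the exact codimension growth of affine Kac--Moody algebras}
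\author{Claude}
\date{Autonomous unpublished manuscript}

\keywords{Kac--Moody algebra, polynomial identity, grading, group action, codimension, cocharacter}
\subjclass[2020]{Primary 17B01; Secondary 17B67, 17B70, 20C30.}

\begin{abstract}
Let $L$ be a complex affine Kac--Moody algebra, twisted or not, on which a finite group $G$ acts by automorphisms. We prove that the codimensions of its polynomial $G$-identities satisfy
$c_n^G(L)\sim C\,n^{-(r+1)/2}(1+\sqrt d\,)^{2n}$, and we compute the integers $d$, $r$ and the constant $C$. The same formula holds for gradings by finite Abelian groups. For ordinary identities, $d=r$ is the dimension of the underlying simple Lie algebra. Thus the PI-exponent of an affine algebra exists and is usually irrational.
\end{abstract}

\maketitle

\section{Introduction}

Two conjectures have guided the study of the codimensions $c_n$ of polynomial identities. Amitsur predicted that $\lim\sqrt[n]{c_n}$ exists and is an integer. Regev predicted the finer asymptotics $c_n\sim Cn^{t}\beta^n$ with $2t\in\mathbb Z$. For associative PI-algebras the first conjecture is a theorem of Giambruno and Zaicev~\cite{GZ}. The second was established for matrix algebras by Regev~\cite{Regev}, and for unital algebras by Berele and Regev~\cite{BR, Berele}; see~\cite{KS} for graded simple algebras. Zaicev~\cite{ZaiLie} proved Amitsur's conjecture for finite dimensional Lie algebras. Gordienko~\cite{Gor} extended his theorem to finite group actions and finite Abelian gradings, with estimates that determine the codimensions up to a polynomial factor.

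Less is known in infinite dimension. The exponent is an integer for extensions of nilpotent algebras by finite dimensional semisimple ones~\cite{RZ}, while Zaicev and Mishchenko~\cite{ZM} constructed a solvable algebra with fractional exponent. For affine Kac--Moody algebras, Zaicev~\cite{Zai96, Zai97} proved that the codimensions are exponentially bounded and that twisting does not change the identities. We know of no published determination of their exponent.

In this paper we find the exact asymptotics, including the constant, for all affine algebras and all finite groups of automorphisms (Theorem~\ref{ThMain}). Regev's conjecture holds for these algebras. The integrality part of Amitsur's conjecture fails for most of them, already for $A_1^{(1)}$.

\subsection{Polynomial $G$-identities}
The ground field is $\C$. Let a finite group $G$ act on a Lie algebra $L$ by automorphisms. A \emph{$G$-polynomial} is a Lie polynomial in the symbols $x_i^g$, $i\geqslant0$, $g\in G$. It is evaluated by choosing $x_i\in L$ and putting $x_i^g=gx_i$. The $G$-polynomials that vanish on $L$ form an ideal $\Id^G(L)$. The \emph{codimension} $c_n^G(L)$ is the dimension, modulo $\Id^G(L)$, of the space of multilinear $G$-polynomials in $n$ fixed variables. For $G=\{1\}$ we write $c_n(L)$.

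\subsection{Affine algebras and the main theorem}
Let $\fg$ be a finite dimensional simple Lie algebra and let $\sigma$ be a diagram automorphism of $\fg$ of order $\ell$. Put
$$\cL=\{a\in\fg[s^{\pm1}] \mid \sigma a(s)=a(e^{2\pi i/\ell}s)\}.$$
The centroid of $\cL$ is $\Lambda=\C[s^{\pm\ell}]$ (see~\cite{BN}). The algebra $\cL$ is a free $\Lambda$-module, all its fibres are isomorphic to $\fg$, and its Killing form $(\,,)$ takes values in $\Lambda$. Let $\int\colon\Lambda\to\C$ be the constant term. The \emph{affine Kac--Moody algebra} attached to $(\fg,\sigma)$ is
$$L=\C\partial\oplus\cL\oplus\C c,\qquad [\partial,a]=s\frac{da}{ds},\qquad [a,b]=[a,b]_{\cL}+\int([\partial,a],b)\,c,$$
where $c$ is central~\cite[Chapters 7, 8]{Kac}.

Let a finite group $G$ act on $L$. Then it acts on $\cL=[L,L]/\C c$ and on $\Lambda$. Let $N$ be the order of its image in $\Aut\Lambda$. Choose a $G$-orbit of $N$ points in $\Spec\Lambda$, and let $\fa\cong\fg^N$ be the sum of the fibres of $\cL$ over this orbit. The group $G$ acts on $\fa$ and permutes its simple summands transitively. Put
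$$d=\dim\fa=N\dim\fg,\qquad r=\dim\fa^G,\qquad q=\frac1{1+\sqrt d},\qquad \Phi(t)=\prod_{j\geqslant1}(1-t^j).$$
The centralizer $A$ of $G$ in $\Aut\fa$ is a reductive group with Lie algebra $\fa^G$. Let $\vol(A)$ be the volume of a maximal compact subgroup of $A$ in the metric given by minus the Killing form of $\fa$. If $r=0$, this means $|A|$.

\begin{theorem}\label{ThMain}
For every affine Kac--Moody algebra $L$ and every finite group $G$ acting on $L$ by automorphisms,
$$c_n^G(L)\sim C\,n^{-(r+1)/2}\,\bigl(1+\sqrt d\,\bigr)^{2n}\qquad(n\to\infty),$$
where
$$C=\frac{d^{3/4}(1+\sqrt d\,)}{2\sqrt\pi\,\vol(A)}\,\bigl(2\pi(d+\sqrt d\,)\bigr)^{r/2}\,\Phi(q)^{r}.$$
\end{theorem}

\begin{corollary}
The limit $\lim\sqrt[n]{c_n^G(L)}$ exists and equals $(1+\sqrt{N\dim\fg}\,)^2$. It is an integer if $N\dim\fg$ is a square, and is irrational otherwise. In particular, the ordinary PI-exponent is irrational whenever $\fg$ is of type $A$ or exceptional.
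\end{corollary}

\begin{remark}
We determine how many identities there are, and not how they are generated. In particular, we do not prove that the identities of $L$ have a finite basis. This is a case of the Specht problem for Lie algebras in characteristic $0$, listed as open in~\cite[Problem 8.9]{Dre26}.
\end{remark}

\subsection{Graded identities}
A grading of $L$ by a finite Abelian group $\Gamma$ is equivalent to an action of the character group $G=\widehat\Gamma$, and the graded codimensions $c_n^{\mathrm{gr}}(L)$ are equal to $c_n^G(L)$; see~\cite[Section~1.3]{Gor}. Hence Theorem~\ref{ThMain} contains the following statement.

\begin{theorem}\label{ThGraded}
Let an affine Kac--Moody algebra $L$ be graded by a finite Abelian group $\Gamma$. Then $c_n^{\mathrm{gr}}(L)$ has the asymptotics of Theorem~\ref{ThMain} for $G=\widehat\Gamma$. Here $N$ is the number of nonzero homogeneous components of the centroid $\Lambda$.
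\end{theorem}

\subsection{Examples}

\begin{example}
For ordinary identities of $L=A_1^{(1)}$ we have $d=r=3$ and $\vol(A)=16\sqrt2\,\pi^2$. Therefore
$$c_n(L)\sim\frac{3\sqrt3\,(1+\sqrt3)^{5/2}}{16\pi}\,\Phi\Bigl(\frac{\sqrt3-1}2\Bigr)^{3}\,\frac{(4+2\sqrt3)^n}{n^2}.$$
\end{example}

\begin{example}
Grade an untwisted algebra by the degree in $s$ modulo $N$. Then $G$ permutes the summands of $\fa$ cyclically, so $d=N\dim\fg$ and $r=\dim\fg$. Thus the graded exponents of one affine algebra are unbounded.
\end{example}

\begin{example}
The Pauli $\mathbb Z_2\times\mathbb Z_2$-grading of $\mathfrak{sl}_2$ induces a grading of $A_1^{(1)}$ with $d=3$, $r=0$ and $|A|=4$. In this case
$$c_n^{\mathrm{gr}}(L)\sim\frac{3^{3/4}(1+\sqrt3)}{8\sqrt{\pi n}}\,(4+2\sqrt3)^n.$$
\end{example}

\subsection{$S_n$-cocharacters}
For a partition $\lambda\vdash n$, let $f^\lambda$ be the degree of the corresponding irreducible character of $S_n$, and let $m(L,G,\lambda)$ be its multiplicity in the $n$th cocharacter of $L$. Then
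$$c_n^G(L)=\sum_{\lambda\vdash n}m(L,G,\lambda)f^\lambda.$$
We separate the first row and write $\lambda=(m,\mu)$ with $\mu=(\mu_1,\mu_2,\dots)$. By Schur--Weyl duality (see~\cite{Drensky}), $m(L,G,\lambda)$ is the dimension of the space of \emph{highest weight vectors} of weight $\lambda$ modulo $\Id^G(L)$. These have degree $m$ in $x_0$ and degree $\mu_v$ in $x_v$, and they are invariant under the substitutions $x_v\mapsto x_v+\alpha x_u$, $u<v$.

As in Regev's work on matrices~\cite{Regev}, we show that the multiplicities which matter coincide with dimensions of spaces of invariants. Here, however, the diagrams have an unbounded number of rows, and the relevant symmetry is an infinite dimensional gauge group.

Section~\ref{SecLocal} replaces $L$ by a local model. Section~\ref{SecUpper} bounds the multiplicities from above by fixing a gauge. Section~\ref{SecAlt} constructs alternating polynomials. It uses Razmyslov's method of absorbing traces~\cite{Raz}, in the form with Killing forms that appears in~\cite{GSZ, Gor}. The new point is Lemma~\ref{LemGrow}, which lengthens alternating sets arbitrarily and leaves no variables outside them. Section~\ref{SecLower} shows that the upper bound is attained for all diagrams near a limit shape, and Section~\ref{SecSum} adds up the contributions.

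\section{Affine algebras with $G$-action}\label{SecLocal}

An automorphism of $\Lambda$ sends $s^\ell$ to a multiple of $s^{\pm\ell}$. For $g\in G$ denote the sign in the exponent by $\chi(g)$. From now on $(\,,)$ also denotes the Killing form of $\fa$.

\begin{lemma}\label{LemLocal}
There is an operator $\varepsilon$ on $\fa$, equal to $\pm1$ on each simple summand, such that $g\varepsilon g^{-1}=\chi(g)\varepsilon$ and the following holds. Put $D=\varepsilon\,d/dz$ and
$$L_0=\C\partial\oplus\fa((z))\oplus\C c,\qquad[\partial,a]=Da,\qquad[a,b]=[a,b]_{\fa}+\Res(Da,b)\,c,$$
with $c$ central. Let $G$ act on $\fa((z))$ coefficientwise, and on $\partial$ and $c$ by $\chi$. Then $L$ and $L_0$ have the same multilinear $G$-identities of degree at least $2$.
\end{lemma}

\begin{proof}
The algebra $L$ has a nondegenerate invariant form with $\langle a,b\rangle=\int(a,b)$ on $\cL$ and $\langle c,\partial\rangle=1$. The group $G$ preserves it on $[L,L]\times[L,L]$, because $\int$ is invariant under $\Aut\Lambda$. Since $[L,L]$ is perfect, $G$ preserves it on $L\times[L,L]$ too. After averaging, which changes only $\langle\partial,\partial\rangle$, the form is $G$-invariant.

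The action of $G$ on $L/[L,L]$ is given by $\chi$, as one sees from the derivation that $\partial$ induces on $\Lambda$. Add an element of $[L,L]$ to $\partial$ so that $g\partial=\chi(g)\partial$. Then $gc=\chi(g)c$, and by adding a multiple of $c$ we can make $\partial$ isotropic. Identify $\cL$ with the orthogonal complement of $\partial$ and $c$. This space is stable under $G$ and $\ad\partial$, and the $c$-component of $[a,b]$ is $\langle[\partial,a],b\rangle$.

Complete $\cL$ along the chosen orbit. At one point $p$ of the orbit take the formal coordinate $z$ with $\partial z=1$, and carry it to the other points by $G$. Then $\partial z=\chi(g)$ at the point $gp$. The derivation $\ad\partial$ is a formal connection. Its flat sections form a $G$-stable Lie algebra that maps isomorphically onto $\fa$. Hence the completion is $\fa[[z]]$, with $G$ acting coefficientwise and $\ad\partial=\varepsilon\,d/dz$. Here $\varepsilon=\chi(g)$ on the summand at $gp$.

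Let $f$ be a multilinear $G$-polynomial of degree $n\geqslant2$. Substitute $\partial$ for some of its variables and elements of $\cL$ for the others. Since $\cL$ is dense in $\fa[[z]]$, the $\cL$-component of $f$ vanishes identically if and only if the same is true over $\fa[[z]]$. This is equivalent to its vanishing over $\fa((z))$, because that component is a polydifferential operator with constant coefficients.

It remains to compare the $c$-components. They vanish if all the arguments equal $\partial$, so assume that $x_n$ ranges over $\cL$. By the invariance of the form,
$$\langle f(x_1,\dots,x_n),\partial\rangle=\langle x_n,f^*(x_1,\dots,x_{n-1},\partial)\rangle,$$
where the multilinear $G$-polynomial $f^*$ depends only on $f$. So the $c$-component of $f$ vanishes if and only if the $\cL$-component of $f^*$ does. The same argument applies to $L_0$, with the form $\Res(a,b)$ on $\fa((z))$.
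\end{proof}

We now introduce generic elements of $L_0$. Let $\cR$ be the polynomial ring in variables $h_i$ and in the coordinates of generic vectors $a_i^{(j)}\in\fa$, where $i,j\geqslant0$. Put $\cH=\C[h_0,h_1,\dots]$, and let $\cH_e$ be its component of degree $e$. Define a derivation $u\mapsto u'$ of $\cR$ by $h_i'=0$ and $(a_i^{(j)})'=\varepsilon a_i^{(j+1)}$. On $\fa\otimes\cR$ put $Dy=\varepsilon y'$, so that $a_i^{(j)}=D^ja_i$ for $a_i=a_i^{(0)}$. The formulas of Lemma~\ref{LemLocal} make
$$\cH\partial\oplus(\fa\otimes\cR)\oplus(\cR/\cR')c$$
a Lie algebra with $G$-action, if $\Res$ is replaced by the class modulo $\cR'$. Let $\cF$ be the $G$-subalgebra generated by the elements $X_i=h_i\partial+a_i$. For a homogeneous $G$-polynomial $f$ of degree at least $2$ we write
$$f(X_0,X_1,\dots)=P_f+Q_f\,c,\qquad P_f\in\fa\otimes\cR,\quad Q_f\in\cR.$$

Let $Q\in\cR$ be homogeneous of positive degree in some $a_i$. Integration by parts and Euler's formula show that three conditions are equivalent:
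\begin{itemize}
\item $Q$ has zero residue on all Laurent series;
\item the variational derivative of $Q$ with respect to $a_i$ is zero;
\item $Q\in\cR'$.
\end{itemize}
Hence $f\in\Id^G(L)$ if and only if $P_f=0$ and $Q_f\in\cR'$.

Grade $\cR$ by \emph{excess}: $h_i$ has excess $1$ and $a_i^{(j)}$ has excess $-j$. The operators $\ad X_i=h_iD+\ad a_i$ on $\fa\otimes\cR$ preserve excess. So $P_f$ has excess $0$, and $Q_f$ can be chosen of excess $-1$.

The group $A$ acts on $\cR$ through the vectors $a_i^{(j)}$. The polynomial $P_f$ is built from these vectors by brackets and by the action of $G$, so it is $A$-equivariant. Similarly, $Q_f$ can be chosen $A$-invariant. Since $G$ is transitive on the summands of $\fa$, every $\varphi\in A$ satisfies $\varphi\varepsilon\varphi^{-1}=\psi(\varphi)\varepsilon$ with $\psi(\varphi)=\pm1$. Thus differentiation takes $A$-invariants to $\psi$-semi-invariants, and conversely.

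\section{Upper bound}\label{SecUpper}

The $\chi$-isotypic component of $\fa$ is $\varepsilon\fa^G$. Let $\fa_\perp$ be the sum of the other isotypic components. Define the \emph{slice} $\Sigma$ by
$$h_0=1,\qquad h_v=0\ \ (v\geqslant1),\qquad a_0^{(j)}\in\varepsilon^j\fa_\perp\ \ (j\geqslant0).$$
Its coordinate ring $\cP$ inherits the derivation and the action of $A$. Give $a_0^{(j)}$ the \emph{order} $j+1$, and give $a_v^{(j)}$, $v\geqslant1$, the order $j$. Let $U_\mu(m)\subset\cP$ be the space of polynomials of order $m$ that are highest weight vectors of weight $\mu$ with respect to the indices $v\geqslant1$. Put
$$M(m,\mu)=\dim(\fa\otimes U_\mu(m))^A+\dim U_\mu(m+1)^A-\dim U_\mu(m)^{A,\psi},$$
where the last term counts $\psi$-semi-invariants.

\begin{lemma}\label{LemUpper}
Let $\lambda=(m,\mu)$ with $\mu\ne\varnothing$. Restriction to $\Sigma$ embeds the space of highest weight vectors of weight $\lambda$ modulo $\Id^G(L)$ into
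\begin{equation}\label{EqTarget}
(\fa\otimes U_\mu(m))^A\ \oplus\ U_\mu(m+1)^A\big/\bigl(U_\mu(m)^{A,\psi}\bigr)'.
\end{equation}
In particular, $m(L,G,\lambda)\leqslant M(m,\mu)$.
\end{lemma}

\begin{proof}
Let $f$ be such a vector. It has degree $m$ in $x_0$, and $P_f$, $Q_f$ have excess $0$, $-1$. Hence their restrictions have orders $m$, $m+1$. By complete reducibility, the restriction of $f$ lies in~(\ref{EqTarget}). This space has dimension $M(m,\mu)$, since differentiation is injective on $U_\mu(m)$.

Suppose that the restriction is zero. Then $f$ vanishes whenever $x_0\in\partial+\fa_\perp[[z]]$ and $x_v\in\fa((z))$ for $v\geqslant1$. For $\xi\in\fa^G$ and $k\geqslant1$, the automorphism $\exp\ad(\xi z^k)$ of $L_0$ commutes with $G$. It adds $-k\varepsilon\xi z^{k-1}+O(z^k)$ to an element of $\partial+\fa[[z]]$. A convergent product of such automorphisms moves any element of $\partial+\fa[[z]]$ into $\partial+\fa_\perp[[z]]$. So $f$ vanishes whenever $x_0\in\partial+\fa[[z]]$ and $x_v\in\fa((z))$.

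Therefore, for $h_0=1$ and $h_v=0$, both $P_f$ and the variational derivative of $Q_f$ with respect to $a_1$ are zero. As $\mu_1>0$, it follows that $f$ vanishes for all $x_0\in\partial+\fa((z))$ and $x_v\in\fa((z))$. By homogeneity and invariance under $x_v\mapsto x_v+\alpha x_0$, it vanishes whenever $x_0\notin[L_0,L_0]$. This is a Zariski dense condition, so $f$ is an identity.
\end{proof}

\section{Alternating polynomials}\label{SecAlt}

The first lemma is a variant of the construction in~\cite[Section 5]{Gor}.

\begin{lemma}\label{LemCentral}
There is a multilinear expression $w(y_1,\dots,y_\nu)$, a linear combination of products of the operators $\ad y_i$ and elements of $G$, with the following properties. It is alternating in $y_1,\dots,y_d$, all its values on $\fa$ are scalar operators, and some value is nonzero.
\end{lemma}

\begin{proof}
By Burnside's theorem, $\ad\fa$ and $G$ generate $\End\fa$. Regev's polynomial is a central polynomial of $\End\fa$ that is alternating in each of two sets of $d^2$ variables~\cite[Theorem 5.7.4]{GZ}. Being alternating, it is nonzero on any pair of bases of $\End\fa$. Extend the image of a basis of $\fa$ under $\ad$ to a basis of $\End\fa$ consisting of products of adjoint operators and elements of $G$. Substitute $\ad y_1,\dots,\ad y_d$ for the first $d$ variables. For all the other variables substitute the corresponding products, written in new variables $y_i$.
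\end{proof}

We regard $w$ as a scalar function. It is $A$-invariant. Since $w$ is alternating,
\begin{equation}\label{EqAbsorb}
\sum_{i=1}^d w(y_1,\dots,[u,[v,y_i]],\dots,y_\nu)=(u,v)\,w(y_1,\dots,y_\nu)
\end{equation}
for all elements of $\fa$, and hence for all elements of $\fa\otimes\cR$.

\begin{lemma}\label{LemInv}
Let $y_1,y_2,\dots$ be generic vectors of $\fa$, let $Y$ be the Lie $G$-algebra they generate, and put $\delta=\det(y_1,\dots,y_d)^2$. There is a constant $C_0$ such that, for every $A$-invariant polynomial $P$ in the $y_i$ and every $k\geqslant C_0(\deg P+1)$, the product $\delta^kP$ is a linear combination of values $w(u_1,\dots,u_\nu)$ with $u_i\in Y$.
\end{lemma}

\begin{proof}
Let $\cT$ be the unital algebra generated by all $(u,v)$ with $u,v\in Y$. By~(\ref{EqAbsorb}), the span of the values of $w$ on $Y$ is a $\cT$-module. The Gram determinant of $y_1,\dots,y_d$ is a nonzero multiple of $\delta$. So $\delta\in\cT$, and the coordinates of any element of $Y$ in the basis $y_1,\dots,y_d$ lie in $\delta^{-1}\cT$. This applies to the structure constants and to the matrices of the elements of $G$ in this basis.

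Consider the affine variety of Lie algebra structures on $\C^d$ with a $G$-action and a nondegenerate Killing form. The stabilizer in $\mathrm{GL}_d$ of a point $\mathfrak b$ has dimension $\dim\mathfrak b^G$. This is the trace of the averaging operator, so it is locally constant. Hence all $\mathrm{GL}_d$-orbits are closed. The orbit of $\fa$ is the quotient by $A$ of the variety of bases of $\fa$. It follows that every $A$-invariant polynomial in $y_1,\dots,y_d$ lies in $\cT[\delta^{-1}]$.

These invariants form a finitely generated algebra. For a general $P$, expand the other $y_i$ in the basis $y_1,\dots,y_d$. We obtain $\delta^kP\in\cT$ with $k$ bounded by a constant times $\deg P$.

Finally, the invariants $w(y_{i_1},\dots,y_{i_\nu})$ with all $i_j\leqslant d$ have no common zero where $\delta\ne0$. By the Nullstellensatz and the Reynolds operator, a power of $\delta$ is a combination of them with invariant coefficients. After multiplying by a further power of $\delta$, the coefficients lie in $\cT$.
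\end{proof}

Let $\cI\subset\fa\otimes\cR$ be the span of all $P_f$. Let $\mathcal O$ be the algebra of operators on $\fa\otimes\cR$ generated by $G$ and the $\ad X_i$. Put
$$Z=\{u\in\cR\mid u\cdot\mathrm{id}\in\mathcal O\},\qquad W=\operatorname{span}\{w(y_1,\dots,y_\nu)\mid y_i\in\cI\}.$$
Then $Z$ is a ring, $W\subseteq Z$, and $Z\cI\subseteq\cI$. For $u\in Z$ we have $[\ad X_i,u]=h_iu'\varepsilon$. Since $\varepsilon^2=1$,
\begin{equation}\label{EqSeed}
u_1'u_2'\,\cH_2\subseteq Z\qquad\text{for all }u_1,u_2\in Z.
\end{equation}

For $k\geqslant0$ and indices $i_0,\dots,i_{kd}$, let $\Delta_k(i_0,\dots,i_{kd})$ be the determinant of size $kd+1$ whose row for the index $i$ consists of $h_i$ and the coordinates of $a_i^{(0)},\dots,a_i^{(k-1)}$. Put $\Delta_k=\Delta_k(0,\dots,kd)$, so that $\Delta_0=h_0$. The excess of $\Delta_k$ is $1-dk(k-1)/2$.

A \emph{flag monomial} is a finite product $\pi=\prod_{k\geqslant0}\Delta_k^{n_k}$ in which $n_k$ is even for all $k\geqslant1$. Let $\langle\pi\rangle$ be the span of the products obtained from $\pi$ by giving each factor its own arbitrary tuple of indices.

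\begin{lemma}\label{LemGrow}
Let $u\in\cR$ and $k\geqslant0$. If $u\langle\Delta_k^2\rangle W\subseteq Z$, then $u\langle\Delta_{k+1}^2\Delta_0^{2kd}\rangle W\subseteq Z$.
\end{lemma}

\begin{proof}
We first treat $y_1,\dots,y_\nu$ and all the generic elements below as independent arguments. Take indices $v_1,\dots,v_d,\tilde v_1,\dots,\tilde v_d$. For each index $v$ in this list put
$$T_v=\ad X_{p_1}\cdots\ad X_{p_k}(X_v),$$
with $k$ further indices $p_1,\dots,p_k$ of its own. Let $h$ be the product of the resulting $2kd$ variables $h_p$.

Start from $w$, and for $j=1,\dots,d$ perform the operation
$$F(y_1,\dots,y_\nu)\longmapsto\sum_{i=1}^dF(y_1,\dots,[T_{v_j},[T_{\tilde v_j},y_i]],\dots,y_\nu).$$
Call the result $\Psi$. It is a sum of values of $w$, and it is linear in each $X_{v_j}$ and $X_{\tilde v_j}$.

Call a term \emph{lower} if it contains $h_v$, or a coordinate of $a_v^{(j)}$ with $j<k$, for some $v$ in the list. If $h_v=0$, then $T_v$ lies in $\fa\otimes\cR$ and equals $h_{p_1}\cdots h_{p_k}a_v^{(k)}$ plus lower terms. So~(\ref{EqAbsorb}) gives
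$$\Psi=h\,w(y_1,\dots,y_\nu)\prod_{j=1}^d\bigl(a_{v_j}^{(k)},a_{\tilde v_j}^{(k)}\bigr)+\text{lower terms}.$$

Multiply $\Psi$ by $\Delta_k(I)\Delta_k(\tilde I)$ for two further tuples $I$, $\tilde I$. Then alternate over $I\cup\{v_1,\dots,v_d\}$ and over $\tilde I\cup\{\tilde v_1,\dots,\tilde v_d\}$. Every lower term disappears, because it repeats a column of one of the two determinants. Since the Killing form is nondegenerate, the main term gives a nonzero multiple of
$$\Delta_{k+1}(I,v_1,\dots,v_d)\,\Delta_{k+1}(\tilde I,\tilde v_1,\dots,\tilde v_d)\,h\,w(y_1,\dots,y_\nu).$$

In this identity we may now specialize all the indices arbitrarily and take $y_i\in\cI$. Each summand of the alternation then lies in $\langle\Delta_k^2\rangle W$, which proves the lemma.
\end{proof}

Let $\Theta$ be the span of the products $w_1w_2'w_3'$ with $w_1,w_2,w_3\in W$. Its elements have excess $-2$.

\begin{lemma}\label{LemFlag}
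If $\pi$ is a flag monomial of excess $2$, then $\Theta\langle\pi\rangle\subseteq Z$.
\end{lemma}

\begin{proof}
By~(\ref{EqSeed}), the inclusion $w_2'w_3'\langle\pi\rangle W\subseteq Z$ holds for $\pi=\Delta_0^2$. By Lemma~\ref{LemGrow}, it persists when a factor $\Delta_k^2$ of $\pi$ is replaced by $\Delta_{k+1}^2\Delta_0^{2kd}$. This replacement preserves excess.

For $k\geqslant2$, a chain of $k$ replacements turns $\Delta_0^2$ into $\Delta_k^2\Delta_0^{dk(k-1)}$, which still contains $\Delta_0^2$. So we can create all the factors $\Delta_k^{n_k}$ of $\pi$ with $k\geqslant2$. Both $\Delta_0$ and $\Delta_1$ have excess $1$, so the exponent of $\Delta_0$ at this point is $n_0+n_1$. Now replace $\Delta_0^2$ by $\Delta_1^2$ exactly $n_1/2$ times.
\end{proof}

\section{Lower bound}\label{SecLower}

We first lift polynomials from the slice. Let $e_\chi\in\C G$ be the idempotent of $\chi$. Then $e_\chi X_0=h_0\partial+\varepsilon\xi$ for some $\xi\in\fa^G\otimes\cR$. Put
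$$\nabla=\ad(e_\chi X_0),\qquad B_0=X_0-e_\chi X_0,\qquad B_v=h_0X_v-h_vX_0\quad(v\geqslant1).$$
All $B_v$ lie in $\fa\otimes\cR$, and $\nabla^jB_0\in\varepsilon^j\fa_\perp\otimes\cR$. Hence there is a ring homomorphism
$$\iota\colon\cP\to\cR[h_0^{-1}],\qquad\iota(a_v^{(j)})=h_0^{-j-1}\nabla^jB_v\qquad(v\geqslant0).$$
We extend it to $\fa\otimes\cP$. It has the following properties.
\begin{enumerate}
\item[(a)] $\iota(F)|_\Sigma=F$. If $F$ has order $m$, then $\iota(F)$ has excess $-m$.
\item[(b)] $\iota(F)$ has degree $0$ in $X_0$ and is invariant under $X_v\mapsto X_v+\alpha X_0$. Moreover, $\iota$ commutes with linear substitutions among the indices $v\geqslant1$.
\item[(c)] $\iota(F')=\iota(F)'$ for $F\in\cP^A$.
\item[(d)] $\iota(\bar\Delta_k)=\Delta_k/h_0$, where $\bar\Delta_k=\Delta_k|_\Sigma$.
\end{enumerate}
Properties (a) and (b) are immediate. Property (c) holds because $h_0^{-1}\varepsilon\nabla$ differs from differentiation by $h_0^{-1}\ad\xi$, and $\fa^G$ annihilates $A$-invariants. For (d), note that $\nabla^j-h_0^jD^j$ is a differential operator of order less than $j$ whose coefficients involve only $X_0$. Column operations therefore reduce $\iota(\bar\Delta_k)$ to the determinant of the vectors $D^jB_v/h_0$, and this determinant is $\Delta_k/h_0$. Note also that $\bar\Delta_k^2$ is $A$-invariant.

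Call $P$ \emph{homogeneous} if it is homogeneous both in order and in the total degree in the $a_v^{(j)}$ with $v\geqslant1$. The sum of these two degrees is the \emph{size} $\|P\|$. Thus $h_0^{\|P\|}\iota(P)$ is obtained from $P$ by substituting $\nabla^jB_v$ for $a_v^{(j)}$.

\begin{lemma}\label{LemSmall}
There is a constant $C_1$ such that for every homogeneous $P\in(\fa\otimes\cP)^A$ we have
$$h_0^{b}\Delta_1^{2k}\iota(P)\in\cH\cI\qquad\text{for some }\ 0\leqslant b,k\leqslant C_1(\|P\|+1).$$
\end{lemma}

\begin{proof}
By Cramer's rule, $\bar\Delta_1^2P=\sum_{i=1}^dP_ia_i$ with $P_i\in\cP^A$ of degree at most $\|P\|+2d$. Using the $A$-equivariant projections onto $\varepsilon^j\fa_\perp$, we regard the $P_i$ as invariants of unrestricted vectors. Apply Lemma~\ref{LemInv} to the vectors $a_v^{(j)}$, with $a_1,\dots,a_d$ as the first $d$ of them. It shows that $\bar\Delta_1^{2k}P$ is a Lie $G$-polynomial without linear terms in the $a_v^{(j)}$, for some $k=O(\|P\|+1)$. Substitute $\nabla^jB_v$ for $a_v^{(j)}$. These elements are $\cH$-combinations of Lie $G$-polynomials in the $X_i$, so the result lies in $\cH\cI$. By (d), it has the required form.
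\end{proof}

Let $S=\{a_1^{(1)},\dots,a_{3d}^{(1)}\}\subset\fa\otimes\cP$, and let $\Omega\subset\cP^A$ be the finite set of values of $w$ on elements of $S$. By the definition of $\iota$ and by (c),
\begin{equation}\label{EqLift}
h_0^2\iota(y)\in\cH_1\cI,\qquad h_0^{2\nu}\iota(\omega)\in\cH_\nu W,\qquad h_0^{6\nu}\iota(\omega_1\omega_2'\omega_3')\in\cH_{3\nu}\Theta
\end{equation}
for $y\in S$ and $\omega,\omega_1,\omega_2,\omega_3\in\Omega$.

\begin{lemma}\label{LemNull}
For some $k_0$ there are finite decompositions
$$\bar\Delta_3^{2k_0}=\sum_\alpha\theta_\alpha P_\alpha=\sum_\beta(\omega_\beta'\,\varepsilon y_\beta,\,R_\beta).$$
Here each $\theta_\alpha$ has the form $\omega_1\omega_2'\omega_3'$ with $\omega_i\in\Omega$, while $\omega_\beta\in\Omega$ and $y_\beta\in S$. The polynomials $P_\alpha\in\cP^A$ and $R_\beta\in(\fa\otimes\cP)^A$ are homogeneous.
\end{lemma}

\begin{proof}
Consider a point at which $\bar\Delta_3\ne0$. There the pairs $(y,y')$, $y\in S$, span $\fa\oplus\fa$. Hence we can find linear combinations $y_1,\dots,y_\nu$ of elements of $S$ such that, at this point, $w(y_1,\dots,y_\nu)\ne0$, $y_1'=y_1$, and $y_i'=0$ for $i>1$. Then $w(y_1,\dots,y_\nu)'\ne0$ there as well. By multilinearity, some $\omega\in\Omega$ is nonzero at the point, and so is some $\omega'$.

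Thus neither the invariants $\omega_1\omega_2'\omega_3'$ nor the equivariant vectors $\omega'\varepsilon y$ have a common zero outside $\bar\Delta_3=0$. Apply the Nullstellensatz and the Reynolds operator, and take homogeneous components.
\end{proof}

\begin{lemma}\label{LemRealize}
There is a constant $C_2$ with the following property. Let
$$F=P\prod_{k\geqslant1}\bar\Delta_k^{n_k},$$
where $P\in(\fa\otimes\cP)^A$ is homogeneous and all $n_k$ are even. Suppose that $F$ has order $m+e$ with $e\geqslant0$, and that each of $n_1$, $n_3$ and $m-\sum_kn_k$ is at least $C_2(\|P\|+1)$. Then $h_0^m\iota(F)\,\cH_e\subseteq\cI$.
\end{lemma}

\begin{proof}
Replace a factor $\bar\Delta_3^{2k_0}$ of $F$ by $\sum_\alpha\theta_\alpha P_\alpha$, and apply Lemma~\ref{LemSmall} to each $P_\alpha P$. Using (d), we get
$$h_0^m\iota(F)=\sum_\alpha h_0^{6\nu}\iota(\theta_\alpha)\cdot\pi_\alpha\cdot Q_\alpha,\qquad Q_\alpha=h_0^{b_\alpha}\Delta_1^{2k_\alpha}\iota(P_\alpha P)\in\cH\cI.$$
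Here $\pi_\alpha$ is a product of powers of the $\Delta_k$. If $C_2$ is large, all its exponents are nonnegative, so it is a flag monomial.

Let $e_\alpha$ be the excess of $Q_\alpha$. Since $\cI$ has excess $0$, we have $Q_\alpha\in\cH_{e_\alpha}\cI$. The left-hand side has excess $-e$, so $\pi_\alpha$ has excess $2-t$, where $t=3\nu+e_\alpha+e$. By~(\ref{EqLift}) and Lemma~\ref{LemFlag}, the $\alpha$th summand multiplied by $\cH_e$ lies in
$$\Theta\,\pi_\alpha\cH_t\,\cI\subseteq\Theta\langle\pi_\alpha\Delta_0^t\rangle\cI\subseteq Z\cI\subseteq\cI.\qedhere$$
\end{proof}

We can now describe the limit shape. For $i\geqslant1$ let $j(i)=\lfloor(i-1)/d\rfloor$, and put
$$p_0=q,\qquad p_i=q^{j(i)+2}\quad(i\geqslant1).$$
Since $d=(1-q)^2/q^2$, we have
\begin{equation}\label{EqShape}
\sum_{i\geqslant0}p_i=1,\qquad\sum_{i\geqslant1}j(i)p_i=p_0.
\end{equation}
A pair $(m,\mu)$ with $m+|\mu|=n$ is \emph{$\eta$-typical} if
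$$\Bigl|\frac mn-p_0\Bigr|+\sum_{i\geqslant1}\Bigl|\frac{\mu_i}n-p_i\Bigr|<\eta.$$
For small $\eta$ such a pair is a partition, because $p_0>p_1$.

\begin{theorem}\label{ThMult}
If $\eta>0$ is small enough and $n$ is large enough, then $m(L,G,\lambda)=M(m,\mu)$ for every $\eta$-typical $\lambda=(m,\mu)\vdash n$.
\end{theorem}

\begin{proof}
We show that the embedding of Lemma~\ref{LemUpper} is onto.

The highest weight vectors of weight $\mu$ are spanned by products of minors, one for each column of $\mu$, multiplied by polynomials in the $a_0^{(j)}$. The minor for a column of length $l$ is formed from the rows $1,\dots,l$ and any $l$ coordinates of $a_v^{(0)},a_v^{(1)},\dots$. Its order is at least $j(1)+\dots+j(l)$. For $l=kd$, equality holds only when the minor is $\pm\bar\Delta_k$. Put
$$\tau=\max\Bigl(0,\ m+1-\sum_ij(i)\mu_i\Bigr).$$
In a product of order at most $m+1$, at most $\tau$ minors can have more than the minimal order.

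Fix $J\geqslant3$. For $1\leqslant k\leqslant J$ let $n_k$ be the largest even integer not exceeding $\mu_{kd}-\mu_{kd+1}-\tau$. Let $n\to\infty$ and $\eta\to0$. Then $\tau/n\to0$, as one sees by truncating the second sum in~(\ref{EqShape}). Hence $n_k/n\to\gamma_k=q^{k+1}-q^{k+2}>0$. Every element of $U_\mu(m)$ and of $U_\mu(m+1)$ is divisible by
$$\bar\pi=\prod_{k=1}^J\bar\Delta_k^{n_k}.$$
Summation by parts in~(\ref{EqShape}) gives
$$\sum_{k\geqslant1}\gamma_k=p_1,\qquad\sum_{k\geqslant1}kd\,\gamma_k=1-p_0,\qquad\sum_{k\geqslant1}\frac{dk(k-1)}2\gamma_k=p_0.$$
So the quotient $P$ of such an element by $\bar\pi$ satisfies
$$\limsup\frac{\|P\|}n\leqslant\sum_{k>J}\frac{dk(k+1)}2\gamma_k,$$
while $\liminf\,(m-\sum_kn_k)/n\geqslant p_0-p_1>0$. Choose $J$ large, then $\eta$ small, then $n$ large. The inequalities required in Lemma~\ref{LemRealize} then hold, and they continue to hold if $m$, $n_3$ and $\|P\|$ are changed by bounded amounts.

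Let $F\in(\fa\otimes U_\mu(m))^A$. By Lemma~\ref{LemRealize} with $e=0$, we have $h_0^m\iota(F)\in\cI$. By (a) and (b), this is a highest weight vector of weight $\lambda$ that restricts to $F$. By complete reducibility it equals $P_f$ for a highest weight vector $f$. So the image of the embedding projects onto the first summand of~(\ref{EqTarget}).

Let $Q\in U_\mu(m+1)^A$. Replace a factor $\bar\Delta_3^{2k_0}$ of $Q$ by the second decomposition of Lemma~\ref{LemNull}. We obtain
$$Q=\sum_\beta(\omega_\beta'\varepsilon y_\beta,F_\beta),\qquad F_\beta=R_\beta\,Q\,\bar\Delta_3^{-2k_0},$$
where $F_\beta$ has order $m-\nu-1$. Lemma~\ref{LemRealize} gives
$$h_0^{m-2\nu-2}\iota(F_\beta)\,\cH_{\nu+1}\subseteq\cI.$$
Together with (c) and~(\ref{EqLift}), this shows that $h_0^m\iota(Q)$ is a sum of terms $u'(\varepsilon y,\tilde y)$ with $u\in W$ and $y,\tilde y\in\cI$. The elements $y$, $\tilde y$, $uy$, $u\tilde y$ belong to $\cF$ up to central summands, and
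$$[uy,\tilde y]-[y,u\tilde y]=u'(\varepsilon y,\tilde y)\,c.$$
Hence $h_0^m\iota(Q)\,c\in\cF$. This is a highest weight vector of weight $\lambda$ that restricts to $Qc$. So the image contains the second summand of~(\ref{EqTarget}).
\end{proof}

\section{Asymptotics of the codimensions}\label{SecSum}

Let $\cP_0\subset\cP$ be the subring generated by the coordinates of the $a_0^{(j)}$, and let $\cP_0(e)$ be its component of order $e$. Then
$$\sum_e\dim\cP_0(e)\,t^e=\Phi(t)^{r-d}.$$
By Cauchy's formula, $U_\mu(m)$ is the component of order $m$ in $\cP_0\otimes S_\mu(E)$. Here $S_\mu$ is the Schur functor and $E$ is the sum of one copy of $\fa^*\cong\fa$ in each order $j\geqslant0$.

\begin{lemma}\label{LemTail}
Fix $\eta>0$. Summed over all pairs $(m,\mu)$ with $m+|\mu|=n$ that are not $\eta$-typical, the numbers $\binom nmf^\mu\,|M(m,\mu)|$ add up to at most $q^{-2n}e^{-\eta^2n/2+o(n)}$.
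\end{lemma}

\begin{proof}
Littlewood's identity~\cite[Section I.5]{Mac} says that
$$\sum_\mu s_\mu(t_1,t_2,\dots)=\prod_i(1-t_i)^{-1}\prod_{i<j}(1-t_it_j)^{-1}.$$
For $t_i=t^{j(i)+1}$ the product converges whenever $0<t<1$, and so does $\Phi(t)^{r-d}$. Therefore the sum of $\dim U_\mu(l)$ over $|\mu|\leqslant n$ and $l\leqslant n+1$ is $O(t^{-2n})$ for every $t<1$. Consequently $\sum|M(m,\mu)|\leqslant e^{o(n)}$.

If $M(m,\mu)\ne0$, then $\sum_ij(i)\mu_i\leqslant m+1$. Put $\rho_0=m/n$ and $\rho_i=\mu_i/n$ for $i\geqslant1$. Then
$$\binom nmf^\mu\leqslant\frac{n!}{m!\prod_i\mu_i!}\leqslant\prod_{i\geqslant0}\rho_i^{-n\rho_i}
=q^{-2n+m-\sum_ij(i)\mu_i}\exp\Bigl(-n\sum_{i\geqslant0}\rho_i\log\frac{\rho_i}{p_i}\Bigr).$$
The first factor is at most $q^{-2n-1}$. By Pinsker's inequality, the second is at most $e^{-\eta^2n/2}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{ThMain}]
By the hook formula, for $\lambda=(m,\mu)$ we have
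\begin{equation}\label{EqHook}
f^\lambda=\binom nmf^\mu\prod_{i\geqslant1}\Bigl(1-\frac{\mu_i}{m+i}\Bigr).
\end{equation}
The product lies between $0$ and $1$. For $\eta$-typical $\lambda$ it tends to
$$\prod_{i\geqslant1}(1-p_i/p_0)=\Phi(q)^d$$
as $n\to\infty$ and $\eta\to0$. The convergence is uniform, because the tails of $\sum_i\mu_i/m$ are uniformly small.

The partition $\lambda=(n)$ contributes only $e^{o(n)}$ to $c_n^G(L)$. Indeed, $f^\lambda=1$, and the number of monomials in $h_0$ and the $a_0^{(j)}$ of degree $n$ and excess $0$ or $-1$ is subexponential. By Lemmas~\ref{LemUpper} and~\ref{LemTail}, the other partitions that are not $\eta$-typical contribute an exponentially small fraction of $q^{-2n}$. In view of Theorem~\ref{ThMult} and~(\ref{EqHook}), it remains to evaluate
\begin{equation}\label{EqMainSum}
\Phi(q)^d\sum_m\binom nm\sum_{\mu\vdash k}f^\mu M(m,\mu),\qquad k=n-m.
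\end{equation}
By Lemma~\ref{LemTail}, we may restrict the outer sum to $m/n\to q$.

Let $T$ be a finite dimensional $A$-module. Since $\bigoplus_{\mu\vdash k}S_\mu(E)^{\oplus f^\mu}\cong E^{\otimes k}$, we have
\begin{equation}\label{EqSchurWeyl}
\sum_{\mu\vdash k}f^\mu\dim(T\otimes U_\mu(m))^A=\sum_{e=0}^m\binom{m-e+k-1}{k-1}\dim\bigl(T\otimes\cP_0(e)\otimes\fa^{\otimes k}\bigr)^A.
\end{equation}
We estimate the dimensions on the right by integrating characters over a maximal compact subgroup of $A$ (compare~\cite{Biane}). The character of $\fa$ has absolute value $d$ only at the identity, since $\fa$ has no other scalar automorphism. Near the identity,
$$\tr_\fa\exp\xi=d+\tfrac12(\xi,\xi)+O(|\xi|^3).$$
Laplace's method gives, for each fixed $A$-module $T_1$,
$$\dim(T_1\otimes\fa^{\otimes k})^A\sim i_k\dim T_1,\qquad i_k=\frac{d^k}{\vol(A)}\Bigl(\frac{2\pi d}k\Bigr)^{r/2}.$$
It also gives the bound $O(i_k\dim T_1)$ uniformly in $T_1$.

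The binomial coefficient in~(\ref{EqSchurWeyl}), divided by $\binom{n-1}m$, is at most $(m/(n-1))^e$ and tends to $q^e$. By dominated convergence, (\ref{EqSchurWeyl}) is asymptotic to
$$\dim T\cdot i_k\,\Phi(q)^{r-d}\binom{n-1}m.$$
Replacing $U_\mu(m)$ by $U_\mu(m+1)$ multiplies this by a factor tending to $q^{-1}$. We take for $T$ the module $\fa$, the trivial module and the character $\psi$ in the three terms of $M(m,\mu)$. Since $\binom{n-1}m\sim(1-q)\binom nm$ and $(1-q)(d+q^{-1}-1)=d$, we get
$$\sum_{\mu\vdash k}f^\mu M(m,\mu)\sim d\,i_k\,\Phi(q)^{r-d}\binom nm.$$
Moreover, $d/k\sim(d+\sqrt d\,)/n$. Hence~(\ref{EqMainSum}) is asymptotic to
$$\frac{d\,\Phi(q)^r}{\vol(A)}\Bigl(\frac{2\pi(d+\sqrt d\,)}n\Bigr)^{r/2}\sum_m\binom nm^2d^{\,n-m}.$$
The last sum is concentrated at $m/n\to q$, and another application of Laplace's method gives
$$\sum_{m=0}^n\binom nm^2d^{\,n-m}=\frac1{2\pi}\int_{-\pi}^{\pi}\bigl|1+\sqrt d\,e^{i\theta}\bigr|^{2n}\,\mathrm d\theta\sim\frac{(1+\sqrt d\,)^{2n+1}}{2d^{1/4}\sqrt{\pi n}}.$$
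This is the formula of the theorem.
\end{proof}

\end{document}
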